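# Rounding as a Signal: Private Anchors, Cheap Talk, and Delegation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A biased expert sends a free message together with a number that is costly to move away from a privately observed anchor. I ask how much can be communicated when she chooses both after seeing the anchor. With quadratic payoffs and a small bias $d$, cheap talk leaves the receiver a loss of order $d$, and delegation a loss of about $d^2$. For any fixed reporting cost, and however noisy the anchor, I show that (i) some equilibria have loss $O(d^{3/2})$, (ii) none has loss below $(1/3-o(1))d^2$, and (iii) this floor is attained when the prior density vanishes like a power greater than one at the lowest state. In that case communication beats delegation by a factor of three. For strictly positive priors, a uniformly distributed pure-noise anchor gives a loss of $O(d^2\log(1/d))$. In these equilibria the sender signals a higher state by rounding her report more exactly.

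**Keywords:** cheap talk, lying costs, private anchors, delegation, money burning.

**JEL Codes:** D82, D83, C72.

## 1. Introduction

A division head sends headquarters a budget figure and a cover memo. An appraiser submits a valuation and a comment. The words cost nothing, while the number must be defended against an internal estimate that only its author has seen. The organization could dispense with the number and rely on words. It could also stop asking and let the expert decide. Which arrangement produces the best decisions?

When interests are nearly aligned, existing results favor the last two. Dessein (2002) shows that delegation then outperforms cheap talk. Bertomeu (2026), whose private-anchor model I use, finds that both parties prefer cheap talk to a combination of cheap talk and an anchored number. His comparison requires the free message to be chosen without regard to the anchor. If the sender sees the anchor first, he shows that the natural one-dimensional partitions are not equilibria, and he leaves open the existence of two-dimensional ones.

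I study the unrestricted game with quadratic payoffs. The reporting cost and the joint distribution of state and anchor stay fixed as the bias $d$ becomes small. There are three results.

First, the receiver's ranking is reversed, and by an order of magnitude. Every cheap-talk equilibrium has a loss of at least order $d$, while the anchored game has equilibria with loss $O(d^{3/2})$. The anchor need not carry any information. If it is uniformly distributed noise, the loss falls to $O(d^2\log(1/d))$.

Second, every equilibrium has a loss of at least $(1/3-o(1))d^2$. The constant depends neither on the cost nor on the distribution of the anchor.

Third, this floor is the exact answer when the prior density behaves like $\theta^p$ at the lowest state, with $p>1$. A receiver with no commitment power then loses one third of what he would lose under optimal delegation.

The mechanism is rounding. An unknown anchor hides how far a report has been inflated. It hides much less about the cost of moving a report toward the nearest point of a fine grid, because the anchor's position between grid points is almost uniform whatever its distribution. Rounding therefore has a predictable average cost, which can offset the bias. The remaining uncertainty about that cost produces the factor $1/3$.

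The closest ideas come from money burning. Austen-Smith and Banks (2000) and Kartik (2007) show that observable expenditure can support separation, and Karamychev and Visser (2017) study the sender's preferred use of it. Koessler and Martimort (2012) let a committed principal use a second decision as an implicit transfer. Here the amount burned is unobserved and nobody commits. Communication is known to be able to beat delegation when lying costs are measured from the true state (Kartik, 2009), or when the expert's information is endogenous (Ivanov, 2010; Deimen and Szalay, 2019). Neither feature is needed below.

The paper also belongs to the literature on reports distorted by a second private variable (Fischer and Verrecchia, 2000; Dye and Sridhar, 2004; Frankel and Kartik, 2019). Bertomeu (2026) and Bertomeu and Cheynel (2026) obtain nearly full revelation by sending the reporting cost to zero. The latter note, in a Gaussian model, that it is unknown whether combining partitional and continuous messages does better. The equilibria below combine the two, for a bounded state and a fixed cost.

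## 2. The Model

### 2.1 Environment and preferences

The sender observes a state $\theta\in[0,1]$ and an anchor $b\in B$, where $B$ is $\mathbb R$ or a nondegenerate compact interval. She then sends a label $k\in\mathbb N$ and a report $r\in M$, where $M$ is a closed interval containing $B$. The receiver sees $(k,r)$ and takes an action $a\in\mathbb R$. Payoffs are
$$U^R=-(a-\theta)^2,\qquad U^S=-(a-\theta-d)^2-c(r-b)^2,$$
with $c,d>0$.

**Assumption 2.1.** The joint density is $f(\theta,b)=\theta^p\varphi(\theta,b)$, where $p\ge0$ and $\log\varphi$ is Lipschitz on $[0,1]\times B$.

This assumption is maintained throughout. With $p=0$ it covers every positive $C^1$ density on a rectangle. It also covers additive anchors $b=\beta\theta+\sigma x$ with logistic or Student noise $x$, for any $\beta$ and any $\sigma>0$. It excludes untruncated Gaussian noise.

Multiplying reports and anchors by $\sqrt c$ preserves the assumption, so I set $c=1$.

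### 2.2 Strategies and equilibrium

An equilibrium is a perfect Bayesian equilibrium, with no restriction of continuity or monotonicity. After every message, used or not, the receiver takes the mean of a belief on $[0,1]$. Let
$$L(d)=\inf\,\mathbb E(a-\theta)^2,$$
where the infimum is over all equilibria. Limits are taken as $d\downarrow0$ with the other primitives fixed.

## 3. The Geometry of Menus

### 3.1 Nearest points

The receiver's strategy offers the sender a *menu* of pairs $(a,r)$. She picks the pair closest to her *ideal point* $(\theta+d,b)$, as in the Voronoi languages of Jäger, Metzger and Riedel (2011). The types choosing a given pair form its *cell*. The pair is *balanced* if the conditional mean of $\theta$ on its cell is $a$. An isolated pair is a *site*.

**Lemma 3.1.**

*(i) Given an equilibrium, let $S$ be the closure of its menu, and let $u(\theta,b)=\frac12\operatorname{dist}((\theta+d,b),S)^2$. For every $r\in B$, the set $S$ contains a pair $(a,r)$ with $a\in[0,1]$. Moreover, $v:=u_\theta$ equals $\theta+d-a$ almost everywhere, and*
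$$\mathbb Ev=d,\qquad \mathbb E(a-\theta)^2=\mathbb Ev^2-d^2.$$

*(ii) Let $S\subset[0,1]\times B$ consist of a locally finite set of sites and, possibly, a continuous curve $\{(A(r),r):r\in B\}$. Suppose the chosen pair is almost surely balanced. Then $S$ describes an equilibrium outcome if the curve is present, or if no type strictly prefers any pair $(0,r)$ to her choice.*

The last condition is a real constraint. The receiver cannot refuse a report, and almost any response he gives to an unused report is ideal for some type.

### 3.2 A floor on the receiver's loss

**Theorem 3.2.** $\displaystyle\liminf_{d\downarrow0}L(d)/d^2\ge1/3$.

On average, the sender must settle for an action $d$ below her ideal. When decisions are accurate, only the reporting cost can make her do so. That cost has no marginal effect on a sender whose report equals her anchor, and its effect grows linearly with the distance between the two. The shortfall $v$ is therefore at least as dispersed as a uniform variable on $[0,2d]$, whose variance is $d^2/3$.

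## 4. Rounding Languages

### 4.1 Grids

For $P>0$ and $P/4\le\rho\le P/2$, define the grid
$$G(P,\rho)=\{-\rho,\rho\}+P\mathbb Z,\qquad z=\rho-P/4 .$$
As $\rho$ rises, the points of the grid approach the "round numbers" $P/2+P\mathbb Z$ in pairs. At $\rho=P/2$ the pairs merge, and $G(P,P/2)=G(2P,P/2)$. I always take the period to be the one for which $\rho<P/2$.

The following informal calculation guides the constructions. Suppose action $a$ can be obtained only with a report in $G(P,\rho(a))$. A sender with $b\in[0,P/2]$ chooses $a$ so that
$$\theta+d-a=\rho'(a)\,(\rho-b).$$
For small $P$, the distance $\rho-b$ is nearly uniform, with mean $z$ and half-width $P/4$. Balance thus requires $\rho'=d/z$. The receiver's error is then uniform on $[-sd,sd]$, where $s=P/(4z)$. His loss is $s^2d^2/3$, which approaches the floor when the pairs are close together.

### 4.2 General anchors

**Theorem 4.1.** *For every $\varepsilon>0$ there is $C$ such that, for all small $d$, some pure-strategy equilibrium satisfies*
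$$\mathbb E(a-\theta)^2\le\left(\tfrac13+\varepsilon\right)d^2+C\,d^{(3+p)/2}.$$
*It uses at most $C$ labels, and the sender's expected loss is at most $Cd$. In particular, $L(d)=O(d^{3/2})$ for every $p\ge0$, and*
$$\lim_{d\downarrow0}\frac{L(d)}{d^2}=\frac13\qquad\text{if }p>1.$$

The equilibrium uses a period that is a large multiple of $\sqrt d$, so the pairs never meet. Senders in the lowest states do not round. They use every report, which removes the problem of unused reports. A bounded number of labels connects them to the senders who do round.

This bottom region has width of order $\sqrt d$ and accounts for the second term in the bound. Above it, one label suffices, and the state is read from the report's distance to the nearest round number.

### 4.3 Uninformative anchors

When the prior density is positive at zero, the bottom region dominates the bound. With uniform noise it can be avoided.

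**Theorem 4.2.** *Let $p=0$, and let $b$ be independent of $\theta$ and uniform on a compact interval. Then $L(d)=O(d^2\log(1/d))$.*

The grid now starts with a period of order $d$. As the action rises, its points pair up and merge, and the period doubles repeatedly. Better news is thus reported with fewer binary digits. The design resembles the branched patterns of Kohn and Müller (1994). By Theorem 3.2, the exponent two cannot be improved.

## 5. Anchors, Cheap Talk, and Delegation

### 5.1 The receiver's ranking

Let $L_C(d)$ be the receiver's least equilibrium loss when only labels are available. Let $L_D(d)$ be his least loss when he commits to a closed set of actions and lets the sender choose from it.

**Proposition 5.1.** $\liminf L_C(d)/d>0$ *and* $L_D(d)/d^2\to1$.

Combining this with Theorems 3.2 and 4.1 gives the comparison.

**Corollary 5.2.** *For every reporting cost, $L(d)/L_C(d)\to0$. If $p>1$, then $L(d)/L_D(d)\to1/3$.*

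A smooth, positive, log-concave prior and a linear anchor with logistic noise satisfy both Assumption 2.1 and the hypotheses of Bertomeu (2026, Theorem 5.6). The receiver's preference for cheap talk in that theorem is therefore due to its restriction to regular equilibria with anchor-independent labels.

Mediation is no substitute for the anchor. With a uniform prior, its optimal loss is $d(1-d)/3$ for $d<1/2$ (Goltsman, Hörner, Pavlov and Squintani, 2009).

### 5.2 The sender's cost

**Proposition 5.3.** *Along any sequence of equilibria with $\mathbb E(a-\theta)^2=o(d)$, the expected reporting cost is at least $(2\mathbb E\theta-o(1))d$.*

The leading term is the cost of least-cost separation by observable money burning. With a uniform prior it equals $d$, whereas the sender loses about $d/3$ in the best cheap-talk equilibrium. The two parties then disagree about whether to require a number.

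## 6. Conclusion

A number tied to a private benchmark can improve decisions even when the benchmark is noise, because it gives the sender a costly act whose average price the receiver knows. For small biases, this instrument serves the receiver better than words alone. For priors that are thin at the bottom, it also serves him better than delegation.

Several questions remain. For $p<1$ and general anchors, I have only placed the optimal loss between the orders $d^2$ and $d^{(3+p)/2}$. I do not know whether the logarithm in Theorem 4.2 is needed. Gaussian noise and non-quadratic payoffs are not covered. Finally, the results concern the best equilibrium and do not explain how an organization would coordinate on it.

## Appendix

**Proof of Lemma 3.1.** (i) Every report receives a response in $[0,1]$. If a type chooses $(a,r)$, the function $\frac12[(\theta+d-a)^2+(b-r)^2]$ touches $u$ from above at that type. Hence $v=\theta+d-a$ wherever the locally Lipschitz function $u$ is differentiable. The two identities follow from $\mathbb E(\theta-a)=0$.

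(ii) Assign labels so that distinct pairs of $S$ correspond to distinct messages. If the curve is present, answer an unused message $(k,r)$ with $A(r')$, where $r'$ is the point of $B$ nearest to $r$. No type prefers this to $(A(r'),r')$. Otherwise answer unused messages with $0$. Degenerate beliefs support these responses. ∎

**Proof of Theorem 3.2.** Take equilibria with $d\to0$ and $\mathbb Ev^2=O(d^2)$. By Lemma 3.1 it suffices to prove
$$\mathbb Ev\le\tfrac{\sqrt3}{2}(\mathbb Ev^2)^{1/2}+o(d).\tag{A.1}$$

*Step 1 (The menu becomes dense).* The functions $\sqrt{2u}$ are $1$-Lipschitz and bounded by $1+d$. Since $v\to0$ in $L^2$ on compact interior sets, any locally uniform limit point is independent of $\theta$. For each $b$ there is $\theta\in[0,1]$ with $(\theta,b)\in S$, and there $\sqrt{2u}\le d$. Hence $u\to0$ locally uniformly.

*Step 2 (Reduction to one dimension).* Fix a compact interior rectangle $Q=[\theta_0,\theta_2]\times J$. I show that
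$$\int_Qv\le\tfrac{\sqrt3}{2}|Q|^{1/2}\|v\|_{L^2(Q)}+o(d).\tag{A.2}$$
Choose $\theta_1\in[\theta_2-d^{1/4},\theta_2]$ such that $u$ is differentiable at $(\theta_1,b)$ for almost all $b$ and $\int_Jv(\theta_1,b)^2db=O(d^{7/4})$. Let $J'\subset J$ be the set where $u$ is differentiable at $(\theta_1,b)$ and $|v(\theta_1,b)|\le d^{3/4}$. Then $|J\setminus J'|=O(d^{1/4})$.

Define the nonempty closed set
$$Z=\{r:(a,r)\in S\text{ for some }a\text{ with }|a-\theta_1-d|\le d^{3/4}\},$$
and let $t=\frac12\operatorname{dist}(\cdot,Z)^2$. On $J'$ we have $t\le u(\theta_1,\cdot)\le t+d^{3/2}$. Put
$$D=u(\theta_1,\cdot)-u(\theta_0,\cdot),\qquad F=\max\{t-u(\theta_0,\cdot),0\}.$$
Thus $D-d^{3/2}\le F\le|D|$ on $J'$. By Cauchy–Schwarz,
$$\int_Qv=\int_JD+o(d),\qquad \int_JD^2\le(\theta_2-\theta_0)\int_Qv^2=O(d^2).\tag{A.3}$$
In particular, subsets of $J$ of measure $o(1)$ contribute $o(d)$ to $\int_J|D|$.

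*Step 3 (Convexity).* The function $F$ vanishes on $Z$. Cut each bounded component of $\mathbb R\setminus Z$ at its midpoint. On each resulting interval, $t=y^2/2$, where $y$ is the distance to the endpoint in $Z$. At most two of the intervals overlap $J$ without being contained in it. By Step 1, their intersections with $J'$ have measure $o(1)$.

Let $I$ be one of the intervals contained in $J$, and let $E=I\cap J'$. The function $u(\theta_0,b)-b^2/2$ is an infimum of affine functions of $b$. So $F$ is convex on $I$, and $F/y$ is nondecreasing in $y$. As for the inequality of Andersson (1958), apply Chebyshev's inequality to $F/y$ and $y$, here with the measure $y\,dy$ on $E$. This gives $\int_EF\int_Ey^2\le\int_EyF\int_Ey$. Hence
$$\Big(\int_EF\Big)^2\le\frac{(\int_Ey)^2}{\int_Ey^2}\int_EF^2\le\Big(\tfrac34|I|+3|I\setminus E|\Big)\int_EF^2 .$$
To check the last inequality, write $\beta=|I\setminus E|/|I|$. The ratio is always at most $|I|$, which suffices if $\beta\ge1/12$. Otherwise it is at most $\frac34|I|/(1-3\beta)\le\frac34|I|(1+4\beta)$.

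Summing over $I$ by Cauchy–Schwarz gives
$$\int_JD\le(\tfrac34|J|+o(1))^{1/2}\|D\|_{L^2(J)}+o(d).$$
With (A.3), this proves (A.2).

*Step 4 (Aggregation).* Given $\gamma>0$, choose finitely many disjoint rectangles $Q_i$ of total probability at least $1-\gamma$, and constants $f_i$ with $f_i\le f\le(1+\gamma)f_i$ on $Q_i$. Then
$$\mathbb Ev\le\sum_if_i\int_{Q_i}v+(\gamma+\sqrt\gamma)(\mathbb Ev^2)^{1/2}.$$
By (A.2) and Cauchy–Schwarz, the sum is at most $\frac{\sqrt3}2(\mathbb Ev^2)^{1/2}+o(d)$. Since $\gamma$ is arbitrary, (A.1) follows. ∎

**Columns.** Both constructions use the following facts. Write $x=\theta+d$. A *column* is a set $\{a_j\}\times G_j$, with $G_j=G(P_j,\rho_j)$. The anchors nearest to one of its sites form a *strip*, an interval between consecutive multiples of $P_j/2$.

Let $t_j=\frac12\operatorname{dist}(\cdot,G_j)^2$, and let $\langle\cdot\rangle$ denote the uniform average over a period. Then
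$$\langle t_j\rangle=z_j^2/2+P_j^2/96 .$$
This is continuous and increasing in $\rho_j$, including across mergers.

If $w_j=a_{j+1}-a_j>0$, the sender prefers column $j+1$ to column $j$ when $x$ exceeds
$$x_j(b)=a_j+\frac{w_j}2+\frac{t_{j+1}(b)-t_j(b)}{w_j}.\tag{A.4}$$
If $a_j<x_j<a_{j+1}$ for all $j$, then column $j$ is chosen between $x_{j-1}$ and $x_j$.

I always take $G_{j+1}=G(P_j,\rho_{j+1})$ with $\rho_j\le\rho_{j+1}\le P_j/2$. Reflections in multiples of $P_j/2$ then preserve columns $j-1$, $j$ and $j+1$, and they act transitively on column $j$. So if the density does not depend on $b$, one scalar equation balances the whole column.

**Proof of Theorem 4.1.** Fix $s>1$ and $\varepsilon>0$, with $s-1$ and $\varepsilon$ small. A small constant $\delta$ and a large constant $H$ will be chosen, in that order, in Step 6. Let $h\in[H\sqrt d,2H\sqrt d]$.

I take $B=\mathbb R$. The compact case is handled by reflection. Put the lower end of $B$ at $0$ and extend $f$ by repeated reflection in the ends of $B$. Choose $h$ so that $|B|/h$ is a multiple of $16P_N$, with $P_N$ as in Step 2. Make every choice below symmetric under these reflections, and restrict the fixed-point maps to symmetric families. Types in $B$ then choose reports in $B$, and the rest of the menu is discarded. The construction uses only local integrals, so the infinite mass of the extension is harmless.

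In Steps 1–4, lengths are measured in units of $h$. The bias is then $\tilde d=d/h\to0$. On bounded sets the density is proportional to $\theta^p(1+O(h))$, uniformly over translations in $b$. The *limit model* has zero bias and density $\theta^p$ on $\theta\ge0$.

*Step 1 (A curve in the limit model).* Let $\alpha=1+2/(p+1)$. Take a first column $\{\alpha\}\times G_1$ with a small period $P_1$, and a curve $a=A(r)$ with $A-1$, $A'$ and $A''$ small.

For $x\ge\alpha$, the column is nearer than the curve. For $0\le x\le\alpha$, the squared distance to $(A(r),r)$ is strictly convex in $r$. The ideal points choosing $(A(r),r)$ are therefore $(A+\tau,\,r-\tau A')$ with $\tilde d-A\le\tau\le T$, where
$$T=\min_{(a',r')}\frac{(a'-A)^2+(r-r')^2}{2[a'-A+A'(r-r')]}.$$
The minimum is over sites of the column with $|r-r'|\le1$, since more distant sites do not bind.

This parametrization has Jacobian $1+A'^2-\tau A''$. Hence the curve is balanced if
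$$A''=\mathcal F(r,A,A'):=(1+A'^2)\,\frac{\int(\tau-\tilde d)f\,d\tau}{\int\tau(\tau-\tilde d)f\,d\tau},\tag{A.5}$$
with both integrals taken along the segment. This is the Bayes equation of Bertomeu (2026), truncated at $T$. At zero bias it is the principal-curve equation of Duchamp and Stuetzle (1996). The function $\mathcal F$ is continuous, and it is Lipschitz in $(A,A')$ near $(1,0)$, uniformly for small $P_1$. All of this remains true if the actions in the column are slightly perturbed.

In the limit model, $\mathcal F=(1+A'^2)\Phi(A,T)$. Here $\Phi$ is a smooth positive multiple of $(p+1)T-A$, so $\Phi_T>0$ near $(1,1/(p+1))$.

Solve (A.5) from $(A,A')=(A_0,0)$ at $r=0$. On $[0,P_1/2]$,
$$(p+1)T-A=\tfrac{p+3}2(1-A_0)+O(P_1^2).$$
Thus $A'(P_1/2)$ changes sign as $A_0$ crosses a small neighborhood of $1$, and it vanishes for some $A_0$. Reflection extends this solution to a $P_1$-periodic solution $\bar A$. As $P_1\to0$, uniformly in $\rho_1$, we have $\bar A\to1$, $\bar A''\to0$ and $\bar A'=o(P_1)$. The boundary between the curve's cells and those of column 1 tends to $x=(1+\alpha)/2$.

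*Step 2 (A reference menu).* In the limit model I add columns $2,\dots,N$ with the following properties:

- Columns $1,\dots,N-1$ are balanced, and $a_j<x_j<a_{j+1}$.
- $G_{N-1}=G_N$, $P_N/(4z_N)=s$, $P_N\le7$ and $w_{N-1}\le\delta P_N$.

Set $G_2=G_1$. A unique constant cutoff $x_1>\alpha$ balances column 1, and it determines $a_2$.

Suppose $p>0$. Choose $G_1$ with $P_1/(4z_1)=s$, and use it in every column. For $j\ge2$, balance determines $w_j$ through
$$\int_{-w_{j-1}/2}^{w_j/2}y\,(a_j+y)^p\,dy=0,$$
so $w_j<w_{j-1}$. If $w_j$ had a positive limit, expanding in $1/a_j$ would bound $w_{j-1}-w_j$ below by a positive multiple of $1/a_j$. Since $a_j=O(j)$, these decrements would have an infinite sum. So $w_j\to0$, and a large $N$ works.

Suppose $p=0$. Choose the final grid with the required $s$ and with $\langle t_N\rangle=\frac12-\frac{\delta^2}4$. This gives $3\le P_N\le7$. Let $P_1=2^{-n}P_N$ and $\rho_1=P_1/4$. As $n\to\infty$, we have $w_1\to2$ and $W:=w_1^2/8+\langle t_1\rangle\to\frac12$. Fix $n$ large enough that $|W-\frac12|<\delta^2/8$.

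On the cells of column $j$, the derivative of $u$ in $x$ is $x-a_j$. So column $j\ge2$ is balanced exactly when $u$ has the same average on its two cutoffs. By (A.4), it suffices that for every $j$
$$\frac{w_j^2}8+\frac{\langle t_j+t_{j+1}\rangle}2+\frac{\langle(t_{j+1}-t_j)^2\rangle}{2w_j^2}=W.$$
Take a fine subdivision $\rho_1=\rho_2<\dots<\rho_{N-1}=\rho_N$ that contains every merger value, and let $w_j$ be the larger root. As the mesh vanishes, $w_j^2=8(W-\langle t_j\rangle)+o(1)$ stays bounded away from zero. Hence $a_j<x_j<a_{j+1}$. Finally, $w_{N-1}^2<3\delta^2$, so $w_{N-1}\le\delta P_N$.

*Step 3 (The curve for $d>0$).* Cut the report axis into blocks of length $\ell=16P_1$. In the block $[0,\ell]$, select a site of column 1 within $P_1$ of $\ell/4$ and another within $P_1$ of $3\ell/4$. Add small amounts $\nu_1$ and $\nu_2$ to their actions. Solve (A.5) from $(\bar A(0),0)$ and put
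$$\Xi(\nu)=\big((A(\ell)-\bar A(0))/\ell,\ A'(\ell)\big).$$

In the limit model, $y=A-\bar A$ solves $y''=q_1y'+q_0y+\omega$ with zero initial data. The coefficients $q_i$ are bounded independently of $P_1$, and $\omega(r)$ is the change in $\mathcal F(r,\bar A,\bar A')$ caused by $\nu$. Therefore
$$\Xi(\nu)=\int_0^\ell\big(1-r/\ell+O(\ell),\ 1+O(\ell)\big)\,\omega(r)\,dr .$$

Along $\bar A$, the site attaining $T$ is the one nearest to the end of the segment, whose anchor coordinate is $r+o(P_1)$. So the $i$th selected site affects $T$ only for $r$ within $P_1$ of that site. There $\omega$ weakly has the sign of $\nu_i$, and strictly so on a subinterval. Elsewhere $\omega=0$. For small $P_1$ it follows that $\Xi(\nu)=\nu_1V_1+\nu_2V_2$, with vectors
$$V_1(\nu)\in\{y_2>0,\ y_1>y_2/2\},\qquad V_2(\nu)\in\{y_2>0,\ y_1<y_2/2\}.$$

These cones are convex, and a vector from the first is never parallel to one from the second. Fix a matrix with one column in each cone. The linear homotopy from $\Xi$ to this matrix has no zero at $\nu\ne0$. Thus $\Xi$ has degree $\pm1$ on every small disc around $0$. The required smallness of $P_1$ is compatible with Step 2.

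As $d\to0$, the actual endpoint maps converge to $\Xi$, uniformly in $\nu$ and across blocks. Each therefore has a zero, and the zeros can be chosen to tend to $0$ uniformly. Sites selected in one block do not affect $T$ in another. Joining the solutions gives a balanced $C^2$ curve that converges to $\bar A$, uniformly with two derivatives.

*Step 4 (The columns for $d>0$).* Suppose that the curve and columns $1,\dots,j$ have been chosen and converge uniformly to the reference menu. Suppose also that everything before column $j$ is balanced. I displace the sites of column $j+1$ so as to balance column $j$.

In the reference menu, moving a site $(a_{j+1},r')$ by $(\Delta a,\Delta r)$ shifts the cutoff, to first order, by
$$\frac{(a_{j+1}-x_j)\Delta a+(r'-b)\Delta r}{w_j}.$$
The residual $\int_{\rm cell}(\theta-a_j)f$ of a site in column $j$ changes by the integral of this shift over the site's strip, against the positive weight $(x_j-a_j)x_j^p$. Other sites of column $j+1$ matter only near the ends of the strip, and they contribute at second order. There are two cases.

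- If there is no merger, each site of column $j$ faces its own site of column $j+1$. Use $\Delta a$ alone, whose coefficient is positive.
- At a merger, two mirror-image sites face one site. Use both $\Delta a$ and $\Delta r$. The factor $r'-b$ has opposite constant signs on the two strips. So the derivative has rows $(\beta_1,\beta_2)$ and $(\beta_1,-\beta_2)$, with $\beta_1,\beta_2>0$.

Let $\Delta$ be the family of all displacements, with the supremum norm. Normalize each residual by the local constant in the density. The family of residuals is then
$$\Psi(\Delta)=\mathcal J\Delta+O(\|\Delta\|^2)+o(1),$$
where $\mathcal J$ is block diagonal, periodic and invertible. The term $o(1)$ is uniform as $d\to0$, because the cells converge in measure and the reference menu is periodic.

For any small radius, and then for all small $d$, the map $\Delta\mapsto\Delta-\mathcal J^{-1}\Psi(\Delta)$ preserves the ball of that radius. Each of its coordinates depends continuously on finitely many others. The Schauder–Tychonoff theorem, in the product topology, gives a zero of $\Psi$, and the radius can be sent to zero with $d$.

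The reference cutoffs are strictly ordered, so earlier cells are unaffected. By induction, the curve and columns $1,\dots,N-1$ are balanced.

*Step 5 (Rows with prescribed errors).* Return to the original units, with $P=hP_N$ and $z=P/(4s)$. Each point $\bar r$ of the grid $hG_N$ will carry a *row* of sites $(a_j,r_j)$. From now on, $j=0,1$ index the row's sites in columns $N-1$ and $N$.

Let $I$ be the strip of $\bar r$, and let $\sigma=\pm1$ point from $\bar r$ toward the nearest round number. Define
$$\zeta=\frac{\sigma(\bar r-b)}z,\qquad w_j=a_{j+1}-a_j,\qquad \mu_j=\frac{\sigma z(r_{j+1}-r_j)}{w_j},\qquad \xi_j=\frac{\sigma(r_j+r_{j+1}-2\bar r)}{2z}.$$
On $I$, the variable $\zeta$ ranges over $[1-s,1+s]$. The sender is indifferent between sites $j$ and $j+1$ at
$$\theta_j(b)=a_j+w_j/2-d+\mu_j(\zeta+\xi_j).\tag{A.6}$$
If $\xi_j$ is set to zero, the averages over $I$ of $(\theta_j-a_j)^2$ and $(\theta_j-a_{j+1})^2$ are, respectively, $V_j^+$ and $V_j^-$, where
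$$V_j^\pm=\big(w_j/2\pm(\mu_j-d)\big)^2+s^2\mu_j^2/3 .$$
Initially $w_0$ is of exact order $h$, with $w_0\le2\delta P$ and $\mu_0=o(h)$.

Given any numbers $e_j\in[-\bar e,\bar e]$, I extend the row so that
$$V_j^+=(1+e_j)V_{j-1}^-\qquad(j\ge1).\tag{A.7}$$
For the last site, $V_j^+$ means $(1-a_j)^2$ and $\theta_j\equiv1$. The tolerance $\bar e$ is small and depends only on $s$ and $\varepsilon$. There are three phases.

*(a) Shrinking steps.* Impose $\mu_j=d+(w_j-\varepsilon d)/10$. Along this line, both $V^\pm$ increase in $w\ge\varepsilon d/2$, and $V^+-V^-=w(w-\varepsilon d)/5$. The first step gives $w_0/3\le w_1\le w_0$.

Without errors, later steps iterate an increasing map of $w/d$. This map lies above the diagonal below $\varepsilon$, lies below the diagonal above $\varepsilon$, and has asymptotic slope less than one. So for any small $\eta>0$ there are $\bar e>0$ and $q<1$ with two properties. If $w_{j-1}/d\ge\varepsilon+\eta$, then $(\varepsilon-\eta)d\le w_j\le qw_{j-1}$. Also, the interval $|w/d-\varepsilon|\le\eta$ is invariant.

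Run this phase for a number of steps of order $\log(1/d)$, fixed in advance and large enough to reach that interval. The phase ends at an action of order $h$.

*(b) Constant steps.* Take $\lceil1/(\varepsilon d)\rceil$ equal steps, ending at $a_J=1-\Lambda d$. The constant $\Lambda$ is defined in (c). The common step is $w=\varepsilon d(1+o(1))$, and (A.7) determines $\mu_j$.

Without errors, $\mu=d$ is a fixed point. The derivative there is
$$\frac{2s^2d/3-w}{2s^2d/3+w},$$
which lies in a compact subset of $(0,1)$. For small $\eta$ and $\bar e$, therefore, $|\mu_j-d|\le\varepsilon d/100$ throughout the phase.

*(c) The last site.* Choose $(w_J,\mu_J)$ to satisfy the two remaining equations. To see that this is possible, measure lengths in units of $d$ and consider the limiting data $s=1$, $\varepsilon=0$, $e=0$. Then $V^-_{J-1}=1/3$, and the equations become
$$w=2(1-\mu)+2\sqrt{(1-\mu^2)/3},\qquad w+\sqrt{1/3+2w(1-\mu)}=\Lambda .$$
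After substitution of $w$, the left side of the second equation has a negative derivative in $\mu\in(0,1)$. Define $\Lambda$ as its value at $\mu=3/4$, so that $w\approx1.26$ and $\Lambda\approx2.25$. The implicit function theorem gives a continuous solution for all nearby data.

The number of sites does not depend on the errors, and the sites depend continuously on them. Also $\sum_jw_j|\mu_j|\le C(w_0^2+d)$, where $C$ depends only on $s$ and $\varepsilon$. So, for small $d$ and a larger such $C$,
$$w_j+|r_j-\bar r|\le\gamma P,\qquad\gamma:=C\big(\delta+(HP_N)^{-2}\big).\tag{A.8}$$

*Step 6 (Cells and exact balance).* Choose $\delta$, then the reference menu, and then $H$, so that $\gamma$ is small relative to $\bar e$, $\varepsilon$ and $s-1$.

First, the lines (A.6) are ordered on a neighborhood of $I$. In phases (a) and (b), we have $|\mu_j-\mu_{j-1}|\le(w_j+w_{j-1})/8$ and $\mu_j\xi_j=O(\gamma w_j/\varepsilon)$. So for $|\zeta|\le3$,
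$$\theta_j-\theta_{j-1}\ge\big(\tfrac12-\tfrac38-O(\gamma/\varepsilon)\big)(w_j+w_{j-1})>0 .$$
For the limiting data in (c), the last three boundaries, measured from $a_J$, are $\zeta-1$, $w/2-1+3\zeta/4$ and $\Lambda$. They are strictly ordered for $\zeta\in[0,2]$, and they remain so nearby.

Second, each row essentially serves its own strip. Let $a^*$ be the reference action of column $N-1$. For $x\ge a^*$, that column is preferred to the curve and to all earlier columns. In this region, (A.8) shows that the distance from an ideal point to the row of $\bar r$ is $|b-\bar r|+O(\gamma P)$. So this row is chosen exactly when $b\in I$, except within $O(\gamma P)$ of the ends of $I$.

In the region $x\ge a^*$, the cell of a site $j\ge1$ is thus $\{\theta_{j-1}<\theta<\theta_j,\ b\in I\}$, up to those margins. This set stays away from $x=a^*$. The cell of a site is convex and contains the site, so it has no points with $x<a^*$.

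The cells balanced in Step 4 lie in $x\le(a_0+a_1)/2+o(h)$, while $\theta_1+d>a_1$. The new sites therefore leave those cells unchanged.

Now define $\hat e_j$ by
$$\frac2{f(a_j,r_j)\,|I|}\int_{\text{cell }j}(\theta-a_j)f=V_j^+-(1+\hat e_j)V_{j-1}^- .$$
In every phase, $d$, $w_{j-1}$, $w_j$, $\mu_{j-1}$ and $\mu_j$ are $O\big((V^-_{j-1})^{1/2}\big)$. On the cell, $f/f(a_j,r_j)=1+O(\gamma)+o(1)$, because $a_j\ge h$ and $P\le7h$. The margins and the terms $\xi$ each contribute $O(\gamma V^-_{j-1})$. Hence $|\hat e_j|\le O(\gamma)+o(1)\le\bar e$.

The map $e\mapsto\hat e$, taken over all sites of all rows, thus preserves a product of compact intervals. Each coordinate depends continuously on finitely many others, so the Schauder–Tychonoff theorem gives a fixed point. At that point, (A.7) says that every site is balanced. Lemma 3.1(ii) gives an equilibrium.

*Step 7 (Losses).* Types who choose the curve, a column, or a site of phase (a) have $\theta,a=O(h)$. They have probability $O(h^{1+p})$ and contribute $O(h^{3+p})$ to the receiver's loss. The last two sites of the rows contribute $O(d^3)$.

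For all other types, (A.6) gives $\theta-a=d(\zeta-1)+O(\varepsilon d)$. Given $\theta$, the density of $b$ is constant on each strip up to a factor $1+O(P)$. So these types contribute at most $(s^2/3+O(\varepsilon))d^2$. Since $s-1$ and $\varepsilon$ can be arbitrarily small, the stated bound follows.

Every ideal point is within $O(h)$ of the menu, so the sender loses $O(d)$. Since $\mu_j>0$ for $j\ge1$, the sites added in Step 5 have distinct reports and can share one label. Hence $N+2$ labels suffice. The limit for $p>1$ follows from Theorem 3.2. ∎

**Proof of Theorem 4.2.** Let $g$ be the prior density, extended as a constant beyond $1$. Put the lower end of $B$ at $0$. Start with $a_1=d$ and $G_1=G(P_1,P_1/4)$, where $P_1\in(d,2d]$ and $|B|/P_1$ is a power of two. This column offers every type a loss of at most $\theta^2+d^2\le(\theta+d)^2$. So nobody prefers a pair $(0,r)$, and it remains to build balanced columns.

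*Step 1 (The recursion).* Let $\theta_0\equiv0$, $\theta_j=x_j-d$ and $Y_j^2=\langle(a_j-\theta_{j-1})^2\rangle$, so that $Y_1=d$. Set
$$\rho_{j+1}=\min\{\rho_j+Y_j^2/(2P_j),\ P_j/2\},$$
and call the step *full* if the first term is the minimum. For this step, or any shorter one, $|t_{j+1}-t_j|\le Y_j^2/4$. I run the recursion while $a_j\le2$ and $Y_j\le d^{2/3}$. Step 2 shows that the second condition never binds.

For $w_j\in[2d+Y_j,2d+3Y_j]$, (A.4) shows that $\theta_j-a_j$ is positive and increasing in $w_j$. It is at most $3Y_j/4$ at the lower end and at least $5Y_j/4$ at the upper end. Also
$$d+w_j/4\le a_{j+1}-\theta_j\le d+3w_j/4 .$$
Inductively, then, the cutoffs are ordered, $Y_j\ge d$, $w_j\le5Y_j$, and both cutoffs of column $j$ are within $O(Y_j)$ of $a_j$.

Since $g$ is positive and Lipschitz, balance reads $\langle(\theta_j-a_j)^2\rangle=Y_j^2+O(Y_j^3)$. It has a unique solution $w_j$ in the interval above, and this solution is continuous in the data. By (A.4),
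$$Y_{j+1}^2=Y_j^2+2dw_j-2\langle t_{j+1}-t_j\rangle+O(Y_j^3),\tag{A.9}$$
and the remainder is $o(dY_j)$. Consequently:

- Every step has $Y_{j+1}\le Y_j+6d$.
- A full step has $Y_{j+1}\le(1-z_j/(2P_j))Y_j+6d$.
- A step that leaves the grid unchanged has $Y_{j+1}\ge Y_j+d/2$.

Summing (A.9) gives $\langle t_j\rangle=O(d)$. Hence every period is $O(\sqrt d)$ and divides $|B|$.

*Step 2 (The loss).* A *stage* consists of the steps that start from a given period $P$. All but its last step are full. Put $m=\sqrt{dP}\ge d$.

A full step with $Y\ge m$ and $z\le12m$ raises $z$ by at least $d/2$, so there are at most $24m/d+1$ such steps. A full step with $Y\ge m$ and $z>12m$ does not raise $Y$. A step from $Y<m$ ends below $7m$. Thus $Y$ never exceeds its value at the start of the stage by more than $O(m)$. Since $m$ grows by the factor $\sqrt2$ from one stage to the next, $Y_j\le Cm=O(d^{3/4})$ throughout.

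Once $z_j\ge2Cm$, we have $Y_j^2\le z_j^2/2$. A full step then gives $z_{j+1}\le z_j(1+z_j/(4P))$, and
$$Y_{j+1}z_{j+1}\le\Big(1-\frac{z_j}{4P}\Big)Y_jz_j+\frac{z_j}{4P}\,28dP .$$
The increments of $z$ are $O(d)$, so $Yz=O(m^2)$ when this threshold is first crossed. It follows that $Y_j=O(m^2/(z_j+m))$ during the stage. Over its full steps,
$$\sum Y_j^3=2P\sum Y_j(z_{j+1}-z_j)=O\Big(Pm^2\int_0^P\frac{dz}{z+m}\Big)=O\big(dP^2\log(1/d)\big).$$
The last step adds $O(m^3)=O(dP^2)$.

Column $j$ contributes $O(Y_j^3)$ to the receiver's loss, and the sum of $P^2$ over stages is $O(d)$. The total is $O(d^2\log(1/d))$.

*Step 3 (Ending at $\theta=1$).* Fix a large constant $K$. Let $i$ be the first index with $a_i\ge1-K^{3/2}\sqrt d$, and let $n=i+\lceil Kd^{-1/4}\rceil$. For $\rho^*\in[\rho_i,\rho_n]$, replace each $\rho_j$ by $\min\{\rho_j,\rho^*\}$ and recompute the actions.

This shortens at most one step and freezes the grid afterward, so Step 1 applies. It gives $Y_j=O(d^{3/4})$ for $j\le n$, and it shows that the columns depend continuously on $\rho^*$.

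At $\rho^*=\rho_n$, Step 2 gives $a_n\le1-K^{3/2}\sqrt d+C'K\sqrt d$, with $C'$ independent of $K$. So $a_n\le1-\sqrt d$ for large $K$. At $\rho^*=\rho_i$, we have $w_j\ge(j-i)d/2$. So $a_n\ge1-K^{3/2}\sqrt d+K^2\sqrt d/5>1$.

Lower $\rho^*$ from $\rho_n$ until $a_n$ first equals $1$. Along the way, the residual
$$\Big\langle\int_{\theta_{n-1}}^1(\theta-a_n)g\,d\theta\Big\rangle$$
moves from positive to negative. At a zero, column $n$ is balanced as the last column, and $1-a_n=O(Y_n)$.

Columns $i,\dots,n$ have probability $O(\sqrt d)$ and squared errors $O(d^{3/2})$, so they add $O(d^2)$. Lemma 3.1(ii) completes the proof. ∎

**Proof of Proposition 5.1.** Under either arrangement, the sender picks the available action nearest to $\theta+d$. So $v=\theta+d-a$ is almost everywhere the derivative of the Lipschitz function $v^2/2$. Let $g$ be the prior density, and let $\chi\not\equiv0$ be smooth, with values in $[0,1]$ and compact support in $(0,1)$. Integration by parts gives
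$$\mathbb E[v\chi(\theta)]=-\tfrac12\int v^2(\chi g)'=O(\mathcal L+d^2),$$
where $\mathcal L=\mathbb E(v-d)^2$ is the receiver's loss.

Under cheap talk, $\mathbb E[(v-d)\chi(a)]=0$, so $\mathbb E[(v-d)\chi(\theta)]=O(\mathcal L)$. Thus $d\,\mathbb E\chi=O(\mathcal L+d^2)$, which proves the first claim.

Unrestricted delegation has loss $d^2$. Any delegation set with $\mathcal L\le d^2$ satisfies
$$\mathcal L\ge\mathbb E[\chi(v-d)^2]\ge d^2\,\mathbb E\chi-O(d^3).$$
Since $\mathbb E\chi$ can be arbitrarily close to $1$, the second claim follows. ∎

**Proof of Proposition 5.3.** It suffices to consider sequences with $\mathbb E(r-b)^2=O(d)$. Let
$$\Gamma(\theta,b)=\kappa_1(\theta)\kappa_2(b)\int_\theta^1\kappa_3(y)f(y,b)\,dy ,$$
where the $\kappa_i$ are smooth with values in $[0,1]$. Take $\kappa_1$ nondecreasing and zero near $0$, $\kappa_2$ compactly supported in the interior of $B$, and $\kappa_3$ zero near $1$. Then $-\Gamma_\theta\le f$, and $\chi=\Gamma/f$, extended by zero, is Lipschitz.

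In equilibrium, $\mathbb E[(\theta-a)\chi(a,r)]=0$. By Cauchy–Schwarz, $\mathbb E[(v-d)\chi(\theta,b)]=o(d)$. Therefore
$$d\iint\Gamma=\iint v\,\Gamma+o(d)=-\iint u\,\Gamma_\theta+o(d)\le\mathbb Eu+o(d)=\tfrac12\mathbb E(r-b)^2+o(d).$$
As the $\kappa_i$ increase to $1$, the integral $\iint\Gamma$ tends to $\mathbb E\theta$. ∎
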